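\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\N}{{\mathcal N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Integral formulas for the spectral flow from a Taylor estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wahl's integral formulas for the spectral flow in a semifinite von Neumann algebra. We integrate the scalar Taylor inequality against the joint distribution of two selfadjoint operators. This turns the winding number defining the spectral flow into a limit of Riemann sums, with no need to differentiate the functional calculus. The argument covers bounded and unbounded paths at once and works under weaker hypotheses. The $\theta$-summable and $p$-summable formulas are special cases. We also include a short comparison with Phillips' definition of the spectral flow.
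\end{abstract}

\maketitle

\section{Introduction}

The spectral flow of Atiyah--Patodi--Singer \cite{aps} has a real-valued analogue in semifinite von Neumann algebras, for which Phillips gave an analytic definition \cite{p}. Building on work of Getzler \cite{g}, Carey--Phillips expressed it as an integral for bounded perturbations of a fixed operator \cite{cp1}\cite{cp2}. Wahl described it as a winding number and deduced two general integral formulas, one for bounded operators and one for unbounded operators with common domain \cite[Theorems 6.4 and 6.5]{w1}. See \cite{bcp} for background.

Much of the work in the known proofs goes into differentiating functions of a path of operators. In \cite{w1} the derivatives are taken in a trace ideal, by means of Cauchy integrals, the Fourier transform and Duhamel's formula. The argument is then adapted to unbounded operators, and the $p$-summable case is reached by a Laplace transform. Azzali--Wahl extended this method \cite[Appendix A]{aw}. Azamov--Carey--Sukochev \cite{acs} and Carey--Potapov--Sukochev \cite{cps} prove instead that a one-form is exact, using the differential calculus of double operator integrals. Georgescu gave a direct proof of the $p$-summable formula for bounded perturbations \cite{ge}. For the ordinary trace one can reduce to matrices \cite{w2}, but that reduction needs gaps in the spectrum.

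Our main result is a proof of Wahl's two theorems in which this calculus is replaced by one inequality. For selfadjoint $A,B$ the numbers $\tau(a(A)b(B))$ are the integrals of $a(x)b(y)$ against a \emph{positive} measure. Therefore Taylor's inequality for functions of a real variable gives
$$\tau\bigl(v(A)(g(B)-g(A))\bigr)=\tau\bigl((B-A)(vg')(A)\bigr)+\mbox{second order terms.}$$
Summing over a partition of the path, we obtain the winding number from one choice of $v,g$ and the contributions of the endpoints from another. The unitary loop need not be known to be differentiable, so Wahl's assumption that $\chi(F_t)^2-1$ is of class $C^1$ in the trace ideal can be dropped.

The ingredients are not new. The measure is the joint distribution used by Connes \cite[\S I]{co}, and the same spectral measure underlies double operator integrals on the Hilbert--Schmidt class \cite{bs}. Passing from a scalar inequality to a trace inequality in this way is the idea of Klein's inequality (see \cite{op}), and second order trace remainders were studied by Koplienko \cite{ko}. The winding number approach is Wahl's. The freedom to change the function in the integrand appears in \cite{acs}, and the final cutoff argument in \cite{w2}\cite{cps}. Our contribution is the observation that the Taylor estimate suffices to compute the winding number.

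In \S\ref{wind} we recall the definitions, and in \S\ref{taylor} we prove the estimate. In \S\ref{intfor} we prove a general formula (Theorem \ref{main}) and specialize it to Wahl's theorems (Theorem \ref{wahl}) and to the summable cases. The comparison with Phillips' definition in \S\ref{anal} is not needed for these proofs.

As in the integral formulas of \cite{w1}, the endpoints of our paths are invertible, which means that they have bounded inverses.

\section{Winding number and spectral flow}
\label{wind}

Throughout, $\N\subset B(H)$ is a von Neumann algebra and $\tau$ is a faithful normal semifinite trace on it. Let $l^1(\N)$ be the Banach ideal of all $T\in\N$ for which $\|T\|_1:=\|T\|+\tau(|T|)$ is finite. Its norm closure is denoted by $K(\N)$, and $\pi:\N\to\N/K(\N)$ is the quotient map. Projections in $K(\N)$ have finite trace. By normality, $\tau(S_nT)\to\tau(ST)$ if $T\in l^1(\N)$ and $(S_n)$ is a bounded sequence in $\N$ with weak limit $S$.

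Let $\U_K(\N)$ be the group of unitaries in $1+K(\N)$, with the norm topology. We use the following property of the de la Harpe--Skandalis winding number \cite[\S 1]{hs}. There is a homotopy invariant $w$ of continuous loops in $\U_K(\N)$, additive under concatenation, such that
$$w(U)=\frac1{2\pi i}\int_0^1\tau\Bigl(U_t^{-1}\frac{d}{dt}U_t\Bigr)\,dt$$
whenever $U_t-1$ is piecewise $C^1$ in $l^1(\N)$. (One applies \cite{hs} to the Banach algebra $l^1(\N)$ and approximates loops and homotopies by smooth invertible ones in $1+l^1(\N)$.)

Let $I\subset\R$ be an open interval containing $0$. Consider a path $(D_t)_{t\in[0,1]}$ of selfadjoint operators affiliated to $\N$, with norm continuous resolvents and invertible endpoints, such that
\begin{equation}
\label{fin}
\tau(1_J(D_t))<\infty\quad\mbox{for all $t$ and all compact }J\subset I.
\end{equation}
By the Stone--Weierstrass theorem $k(D_t)$ is norm continuous in $t$ for every $k\in C_0(\R)$. We write $P_t=1_{\ge0}(D_t)$.

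Choose $\ve>0$ such that $[-\ve,\ve]$ lies in $I$ and misses the spectra of $D_0$ and $D_1$. A \emph{normalizing function} is a continuous, odd, non-decreasing function $\chi_0$ that vanishes only at $0$ and equals $1$ on $[\ve,\infty)$. Then $u=e^{\pi i(\chi_0+1)}$ equals $1$ outside $[-\ve,\ve]$. Hence $u(D_t)$ is a norm continuous loop of unitaries in $1+l^1(\N)$.

\begin{ddd}[{\cite[Def.~4.1]{w1}}]
The spectral flow of the path is
$$\spfl((D_t)_{t\in[0,1]})=w\bigl((u(D_t))_{t\in[0,1]}\bigr).$$
\end{ddd}

Linear interpolation between normalizing functions shows that the choices do not matter.

\begin{lem}
\label{logsum}
Let $(U_t)_{t\in[0,1]}$ be a norm continuous loop of unitaries in $1+l^1(\N)$. For every sufficiently fine partition $0=t_0<\dots<t_N=1$,
$$w(U)=\frac1{2\pi i}\sum_{j=1}^N\tau\bigl(\log(U_{t_{j-1}}^*U_{t_j})\bigr).$$
\end{lem}

\begin{proof}
Suppose that $\|U_t-U_{t_{j-1}}\|\le\frac12$ on $[t_{j-1},t_j]$. On this interval $L_t=\log(U_{t_{j-1}}^*U_t)$ is a norm continuous path of skewadjoint elements of $l^1(\N)$ starting at $0$. Deform it linearly into the segment from $0$ to $L_{t_j}$. This replaces the corresponding piece of $U$ by the arc $r\mapsto U_{t_{j-1}}e^{rL_{t_j}}$, $r\in[0,1]$, which contributes $\frac1{2\pi i}\tau(L_{t_j})$ to the integral.
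\end{proof}

\section{A Taylor estimate}
\label{taylor}

Let $A,B$ be selfadjoint operators affiliated to $\N$ with the same domain. Let $J$ be a compact interval such that $E_A=1_J(A)$ and $E_B=1_J(B)$ have finite trace. Both projections map into the common domain, so $(B-A)E_A$ and $(B-A)E_B$ are in $\N$ by the closed graph theorem. Put
$$\delta_J(A,B)=\|(B-A)E_A\|^2\,\tau(E_A)+\|(B-A)E_B\|^2\,\tau(E_B).$$

\begin{lem}
\label{key}
Let $v$ be a bounded Borel function and let $g\in C^2(\R)$ with $g$ and $g''$ bounded. If one of $v,g$ vanishes outside $J$, then
$$\Bigl|\tau\bigl(v(A)(g(B)-g(A))\bigr)-\tau\bigl((B-A)(vg')(A)\bigr)\Bigr|\le\tfrac12\|v\|_\infty\|g''\|_\infty\,\delta_J(A,B).$$
\end{lem}

\begin{proof}
On the Hilbert space $L^2(\N,\tau)$, right multiplication by the spectral projections of $A$ and left multiplication by those of $B$ are commuting spectral measures. Let $\mu$ be their joint distribution in the vector $E=E_A\vee E_B$, a projection of finite trace. Thus $\mu$ is a finite positive measure on $\R^2$ with $\int a(x)b(y)\,d\mu=\tau(Eb(B)Ea(A))$ for bounded Borel functions $a,b$. In particular
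\begin{equation}
\label{joint}
\int a(x)b(y)\,d\mu=\tau(a(A)b(B))\quad\mbox{if $a$ or $b$ vanishes outside }J.
\end{equation}

Let $G_n=1_{[-n,n]}(B)$ and $T_n=G_n(B-A)E_A=(BG_n)E_A-G_n(AE_A)$. Expanding the square and using \eqref{joint} gives
$$\int_{J\times[-n,n]}(y-x)^2\,d\mu=\tau(T_n^*T_n)\le\|(B-A)E_A\|^2\,\tau(E_A).$$
Let $n\to\infty$ and add the same estimate with $A$ and $B$ interchanged. With $X=(J\times\R)\cup(\R\times J)$ we get
\begin{equation}
\label{second}
\int_X(y-x)^2\,d\mu\le\delta_J(A,B).
\end{equation}
The function $k=vg'$ is bounded and vanishes outside $J$. By \eqref{joint} the integral of $k(x)(y-x)$ over $J\times[-n,n]$ is $\tau(G_n(B-A)k(A))$. By \eqref{second} we may let $n\to\infty$, so $\int k(x)(y-x)\,d\mu=\tau((B-A)k(A))$.

The difference to be estimated is therefore
$$\int v(x)\bigl(g(y)-g(x)-g'(x)(y-x)\bigr)\,d\mu.$$
The integrand vanishes outside $X$, and by Taylor's formula its modulus is at most $\frac12\|v\|_\infty\|g''\|_\infty(y-x)^2$. Now apply \eqref{second}.
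\end{proof}

\section{Integral formulas}
\label{intfor}

Let $I$ be an open interval containing $0$. We call a path $(D_t)_{t\in[0,1]}$ of selfadjoint operators affiliated to $\N$ \emph{admissible} for $I$ if
\begin{itemize}
\item the $D_t$ have a common domain, and $V_t:=D_t(D_0+i)^{-1}\in\N$ is Lipschitz in norm and differentiable in the weak operator topology;
\item $D_0,D_1$ are invertible and \eqref{fin} holds.
\end{itemize}
We set $\dot D_t=\dot V_t(D_0+i)$. For bounded operators the first condition just says that $D_t$ is Lipschitz and weakly differentiable.

The operator $W_t:=(D_0+i)(D_t+i)^{-1}$ is the inverse of $V_t+i(D_0+i)^{-1}$, so it is norm continuous in $t$. Hence so is $(D_t+i)^{-1}=(D_0+i)^{-1}W_t$, and the spectral flow of an admissible path is defined.

\begin{lem}
\label{riem}
Let $(D_t)_{t\in[0,1]}$ be admissible for $I$.
\begin{enumerate}
\item For each compact interval $J\subset I$ we have $\delta_J(D_t,D_s)=O(|s-t|^2)$, uniformly in $s,t$.
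\item For $k\in C_c(I)$, as the mesh of the partition tends to zero,
$$\sum_j\tau\bigl((D_{t_j}-D_{t_{j-1}})k(D_{t_{j-1}})\bigr)\longrightarrow\sigma(k):=\int_0^1\tau(\dot D_t\,k(D_t))\,dt.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E_t=1_J(D_t)$ and choose $0\le\phi\in C_c(I)$ with $\phi=1$ on $J$. For $s$ near $t$ we have $E_s=E_s\phi(D_s)E_s\le E_s\phi(D_t)E_s+\frac12E_s$, so $\tau(E_s)\le2\tau(\phi(D_t))$. By compactness $\tau(E_t)$ is bounded on $[0,1]$. The claim now follows from $(D_s-D_t)E_t=(V_s-V_t)W_t(D_t+i)E_t$.

(2) Take $J\supset\supp k$. The operator $K_t=(D_0+i)k(D_t)=W_t(D_t+i)k(D_t)$ is norm continuous in $t$, and $K_t=K_tE_t$. Since $\tau(|K_s-K_t|)\le\|K_s-K_t\|\,\tau(E_s\vee E_t)$, it is continuous in $l^1(\N)$. For fixed $K\in l^1(\N)$ the function $\tau(V_tK)$ is Lipschitz with derivative $\tau(\dot V_tK)$. So the sum equals $\sum_j\int_{t_{j-1}}^{t_j}\tau(\dot V_tK_{t_{j-1}})\,dt$, and the integrand converges uniformly to $\tau(\dot V_tK_t)$.
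\end{proof}

In the next theorem $\chi:I\to[-1,1]$ is a non-decreasing $C^2$-function with limits $-1$ and $1$ at the ends of $I$, such that $(1+|x|)\chi'(x)$ is bounded. We extend $\chi$ to $\R$ by these limits, and we extend $\chi'$ by zero.

\begin{theorem}
\label{main}
Let $(D_t)_{t\in[0,1]}$ be admissible for $I$. Suppose that $\tau(|\dot D_t\chi'(D_t)|)$ has an integrable majorant on $[0,1]$ and that $2P_i-1-\chi(D_i)\in l^1(\N)$ for $i=0,1$. Then
\begin{equation}
\label{formula}
\begin{split}
\spfl((D_t)_{t\in[0,1]})={}&\frac12\int_0^1\tau(\dot D_t\,\chi'(D_t))\,dt\\
&+\frac12\tau(2P_1-1-\chi(D_1))-\frac12\tau(2P_0-1-\chi(D_0)).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Let $\chi_0$ be a smooth normalizing function, $u=e^{\pi i(\chi_0+1)}$ and $Z=u(D_t)^*u(D_s)$. Apply Lemma \ref{key} with $v=\bar u$ and $g=u-1$. By Lemma \ref{riem}(1),
$$\tau(Z-1)=\pi i\,\tau\bigl((D_s-D_t)\chi_0'(D_t)\bigr)+O(|s-t|^2).$$
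The trace on the right is real, so $\re\tau(1-Z)=O(|s-t|^2)$. For $|z|=1$ and $|z-1|\le\frac12$ we have $|\log z-(z-1)|\le|z-1|^2=2\re(1-z)$. Hence, for $s$ close to $t$,
$$\tau(\log Z)=\pi i\,\tau\bigl((D_s-D_t)\chi_0'(D_t)\bigr)+O(|s-t|^2).$$
Sum over a partition and let the mesh tend to zero. Lemmas \ref{logsum} and \ref{riem}(2) give
\begin{equation}
\label{one}
\sigma(\chi_0')=2\spfl((D_t)_{t\in[0,1]}).
\end{equation}
Next apply Lemma \ref{key} with $v=1$ and $g\in C^2_c(I)$. This time the sum telescopes, and we get
\begin{equation}
\label{two}
\sigma(g')=\tau(g(D_1))-\tau(g(D_0)).
\end{equation}

Choose $\phi_n\in C_c^\infty(I)$ with $0\le\phi_n\le1$ and $\phi_n\to1$ pointwise on $I$. Put
$$k_n=\phi_n\chi',\qquad c_n=\frac12\int_\R k_n,\qquad g_n(x)=\int_{-\infty}^x(k_n-c_n\chi_0').$$
Then $c_n\to1$ and $g_n\in C^2_c(I)$. By \eqref{one} and \eqref{two},
$$\sigma(k_n)=2c_n\spfl((D_t)_{t\in[0,1]})+\tau(g_n(D_1))-\tau(g_n(D_0)).$$
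The left side tends to $\int_0^1\tau(\dot D_t\chi'(D_t))\,dt$ by dominated convergence. We have $g_n(x)=\int_{-\infty}^xk_n$ for $x<-\ve$ and $g_n(x)=-\int_x^\infty k_n$ for $x>\ve$. So on the spectra of $D_0$ and $D_1$ the functions $g_n$ converge to $\chi-\sign$ and are dominated by $|\chi-\sign|$. Thus $\tau(g_n(D_i))\to-\tau(2P_i-1-\chi(D_i))$, which proves \eqref{formula}.
\end{proof}

It remains to put this into the form given in \cite{w1}. Let $f(x)=x(1+x^2)^{-1/2}$. We write $H(D_0)$ for the domain of $D_0$ with the graph norm. For $K\in l^1(\N)$ the symbol $\dot F_tK$ stands for the derivative of $s\mapsto F_sK\in l^1(\N)$ at $s=t$.

\begin{theorem}
\label{wahl}
Let $\chi\in C^2(\R)$ be odd and non-decreasing on $[-1,1]$, with $\chi(1)=1$. Let $(D_t)_{t\in[0,1]}$ be selfadjoint operators affiliated to $\N$ with $(1+D_t^2)^{-1}\in K(\N)$, and let $F_t=f(D_t)$. Suppose that $\sup_t\tau(\chi'(F_t))<\infty$, and that for $i=0,1$ the operator $F_i$ is invertible and $1-\chi(F_i)^2\in l^1(\N)$. Assume one of the following:
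\begin{itemize}
\item[(i)] For every $K\in l^1(\N)$ the map $t\mapsto F_tK$ is in $C^1([0,1],l^1(\N))$.
\item[(ii)] The $D_t$ have a common domain, $t\mapsto D_t$ is in $C^1([0,1],B(H(D_0),H))$, and $\chi'(F_t)\in(D_0+i)^{-1}l^1(\N)$ for every $t$.
\end{itemize}
Then the spectral flow of $(F_t)$ in case {\rm (i)}, and of $(D_t)$ in case {\rm (ii)}, equals
$$\frac12\int_0^1\tau(\dot F_t\,\chi'(F_t))\,dt+\frac12\tau(2P_1-1-\chi(F_1))-\frac12\tau(2P_0-1-\chi(F_0)).$$
\end{theorem}

Cases (i) and (ii) contain Theorems 6.4 and 6.5 of \cite{w1}, respectively. There it is assumed in addition that $\chi'(0)>0$, that $\chi'(F_t)$ is continuous in $l^1(\N)$ and that $\chi(F_t)^2-1$ is of class $C^1$ in $l^1(\N)$. In case (ii) both paths are also required to be continuous in $l^1(\N)$ after multiplication by $D_0+i$.

\begin{proof}
For compact $J\subset\R$ the projection $1_J(D_t)$ lies in $K(\N)$. So \eqref{fin} holds for $(D_t)$ with $I=\R$ and for $(F_t)$ with $I=(-1,1)$. The operators $2P_i-1-\chi(F_i)$ are in $l^1(\N)$ because $1-|\chi|\le1-\chi^2$ on $[-1,1]$.

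(i) By the uniform boundedness principle, the quotients $T=(F_s-F_t)/(s-t)$ satisfy $\|TK\|_1\le L\|K\|_1$ with one constant $L$. If $0<c<\|T\|$, take a nonzero projection $E\le1_{[c,\infty)}(|T|)$ of finite trace. Then $|TE|\ge cE$, whence $c\le L$. Thus $F_t$ is Lipschitz in norm. As $s\to t$ the quotients converge on $l^1(\N)H$, which spans a dense subspace, so they converge strongly. Hence $(F_t)$ is admissible for $(-1,1)$, and $\tau(|\dot F_t\chi'(F_t)|)\le L\tau(\chi'(F_t))$. Apply Theorem \ref{main} to the restriction of $\chi$ to $(-1,1)$. Its extension to $\R$ does not matter, since $\pm1$ are not eigenvalues of $F_t$.

(ii) The path $(D_t)$ is admissible for $\R$. The function $\tilde\chi=\chi\circ f$ satisfies $(1+|x|)\tilde\chi'(x)\le2\chi'(f(x))$, so $\tau(|\dot D_t\tilde\chi'(D_t)|)$ is bounded. Theorem \ref{main} gives the asserted formula with the integrand $\tau(\dot D_t\tilde\chi'(D_t))$. Fix $t$ and put $K=\chi'(F_t)$. We have to identify this integrand with $\tau(\dot F_tK)$.

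That $\dot F_tK$ exists is seen as in \cite{w1}. Write $F_sK=(1+D_s^2)^{-1/2}V_s(D_0+i)K$ and
$$(1+D_s^2)^{-1/2}=\frac2\pi\int_0^\infty R_s^*R_s\,d\lambda,\qquad R_s=\bigl(D_s+i\sqrt{1+\lambda^2}\bigr)^{-1}.$$
Both $R_s$ and $\dot R_s=-R_s\dot D_sR_s$ have norm $O((1+\lambda^2)^{-1/2})$, uniformly in $s$. So the integral is differentiable in norm, as is $V_s$.

Now let $E_n=1_{[-n,n]}(D_t)$. Lemma \ref{key} with $g=f$ and $v=1_{[-n,n]}\cdot(\chi'\circ f)$ gives
$$\tau((F_s-F_t)KE_n)=\tau\bigl((D_s-D_t)\tilde\chi'(D_t)E_n\bigr)+O(|s-t|^2).$$
Divide by $s-t$, let $s\to t$, and then let $n\to\infty$.
\end{proof}

The summable cases \cite[Props.~6.7 and 6.9]{w1} now need only a choice of $\chi$.

\begin{cor}
Let $(D_t)_{t\in[0,1]}$ be selfadjoint operators affiliated to $\N$, with common domain and invertible endpoints, such that $t\mapsto D_t$ is in $C^1([0,1],B(H(D_0),H))$. Then \eqref{formula} holds in each of the following cases:
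\begin{enumerate}
\item $\sup_t\tau(e^{-\theta D_t^2})<\infty$ for some $\theta\in(0,1)$, and $\chi(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}\,dy$.
\item $\tau((1+D_0^2)^{-p/2})<\infty$ for some $p\ge1$, and $\chi(x)=\frac1{C_p}\int_0^x(1+y^2)^{-(p+1)/2}\,dy$, where $C_p=\int_0^\infty(1+y^2)^{-(p+1)/2}\,dy$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\rho(x)$ be $e^{-\theta x^2}$ in the first case and $(1+x^2)^{-p/2}$ in the second. Then $\tau(\rho(D_t))$ is bounded. In the second case this follows from $(D_t+i)^{-1}=(D_0+i)^{-1}W_t$ and $\tau(|TW|^p)\le\|W\|^p\tau(|T|^p)$. The functions $(1+|x|)\chi'(x)$, $|\sign-\chi|$ and $1_J$ for compact $J$ are bounded by multiples of $\rho$. So Theorem \ref{main} applies with $I=\R$.
\end{proof}

\section{Comparison with the analytic spectral flow}
\label{anal}

The formulas in \cite{cp1}\cite{cp2}\cite{cps} are stated for Phillips' spectral flow \cite{p}. For completeness we show that it agrees with the one used above. This is \cite[Prop.~4.3]{w1} for invertible endpoints, and the proof is a variant of the two-projection argument given there and in \cite[\S 5]{bcp}.

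Let $(D_t)_{t\in[0,1]}$ be selfadjoint operators affiliated to $\N$ such that $f(D_t)$ is norm continuous and each $\pi(f(D_t))$ is invertible. Then \eqref{fin} holds for a small interval $I$, and $\pi(P_t)$ is continuous. Take a partition with $\|\pi(P_s-P_t)\|<\frac14$ whenever $s,t$ lie in the same subinterval. Phillips' spectral flow is
$$\spfl^a((D_t)_{t\in[0,1]})=\sum_j\ind(P_{t_{j-1}}P_{t_j}).$$
Here $\ind(PQ)$ is the trace of the kernel projection of $PQ:QH\to PH$ minus the trace of the kernel projection of its adjoint.

\begin{prop}
If $D_0,D_1$ are invertible, then $\spfl((D_t)_{t\in[0,1]})=\spfl^a((D_t)_{t\in[0,1]})$.
\end{prop}

\begin{proof}
Let $\psi$ be the continuous function that is $0$ on $(-\infty,\frac14]$, $1$ on $[\frac34,\infty)$ and affine in between. Put $\Psi=e^{2\pi i\psi}$. For a projection $P\in\N$ the set
$$C_P=\{a=a^*\in\N~|~\|\pi(a-P)\|<\tfrac14\}$$
is convex, and $\Psi$ maps it continuously into $\U_K(\N)$.

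Let $\chi_0$ be a normalizing function and $a_t=\frac12(\chi_0(D_t)+1)$. This path is norm continuous and $a_t-P_t\in K(\N)$. Since $2\psi(\frac12(\chi_0+1))-1$ is again a normalizing function, the spectral flow is the winding number of $\Psi(a_t)$. At each $t_j$ insert the segment from $a_{t_j}$ to $P_{t_j}$ and back. The spectral flow becomes a sum of terms $w(\Psi\circ\gamma)$, where $\gamma$ is a path in $C_P$ from $P=P_{t_{j-1}}$ to $Q=P_{t_j}$. By convexity we may replace $\gamma$ by any other such path.

The projection $E=1_{[1/4,\infty)}(|P-Q|)$ has finite trace. It commutes with $P$ and $Q$ because $(P-Q)^2$ does. Take for $\gamma$ the polygon with vertices $P$, $P(1-E)$, $Q(1-E)$, $Q$. The middle edge stays within distance $\frac14$ of the projection $P(1-E)$, so $\Psi\circ\gamma=1$ on it. The other two edges contribute $-\tau(PE)$ and $\tau(QE)$.

On the other hand, $PQ$ maps $Q(1-E)H$ isomorphically onto $P(1-E)H$, since $\|(P-Q)(1-E)\|<1$. The left and right supports of $PQE$ have the same finite trace. Hence $\ind(PQ)=\tau(QE)-\tau(PE)=w(\Psi\circ\gamma)$.
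\end{proof}

\end{document}
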